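\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\title{A partial fraction proof of the Jackson integral representation for Kajihara's series $W^{M,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
Nobukawa expressed Kajihara's multiple $q$-hypergeometric series $W^{M,2}$ as a Jackson integral.
We give a short proof of this formula, based on the partial fraction expansion of one infinite product.
No result on multiple series is assumed.
We also obtain the associated $q$-difference system from a telescoping sum.
\end{abstract}

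\section{Introduction}

Euler's formula
\begin{align}
\int_0^1 t^{\alpha-1}(1-t)^{\gamma-\alpha-1}(1-xt)^{-\beta}dt
=\frac{\Gamma(\alpha)\Gamma(\gamma-\alpha)}{\Gamma(\gamma)}\,
{}_2F_1\left(\begin{array}{c}\alpha,\beta\\ \gamma\end{array};x\right)
\end{align}
identifies the Gauss hypergeometric series with an integral.
One of its $q$-analogs is Bailey's formula \cite[section 2.10]{GR}, which writes a very well-poised ${}_8W_7$ as a sum of two balanced ${}_4\varphi_3$, that is, as a Jackson integral.

The series $W^{M,2}$ of Milne \cite{Milne1988} and Kajihara \cite{Kaji} is an $M$-fold sum which reduces to ${}_8W_7$ for $M=1$.
Nobukawa \cite[Theorem 3.1]{Nob} extended Bailey's formula to it: up to infinite products, $W^{M,2}$ equals
\begin{align}\label{introint}
\int_{q/a_{M+2}}^{q/a_{M+3}}\prod_{k=1}^{M+3}\frac{(a_kt)_\infty}{(b_kt)_\infty}d_qt
\qquad(a_1\cdots a_{M+3}=q^2b_1\cdots b_{M+3}).
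\end{align}
That proof, the only one known to us for general $M$, quotes Kajihara's transformation between terminating $W^{M,3}$ and ${}_{2M+8}W_{2M+7}$ series.
It then follows Bailey's method: the second series is cut in half, one half is reversed, and three termwise limits are justified by Tannery's theorem.

Here we sum $W^{M,2}$ directly (Theorem \ref{thmint}).
Its summand contains an infinite product in one variable with $M+2$ sequences of poles, which we expand in partial fractions.
Of these sequences, $M$ contribute zero because the Vandermonde determinant is alternating.
The other two give the two endpoints of \eqref{introint}.
To evaluate them we need only the $q$-binomial and $q$-Gauss sums and a $q$-Euler transformation, which we prove by a first order recurrence.

The other main result of \cite{Nob} is a $q$-difference system for \eqref{introint}.
Its principal equation is obtained there by factorizing an operator from \cite{FN} and then determining pseudo-constants with the help of a bilateral series.
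We obtain it from one telescoping sum (Theorem \ref{thmsys}).

Section \ref{secpre} contains the notation and the $q$-Euler transformation.
The two theorems are proved, independently of each other, in section \ref{secmain}, and section \ref{secsum} closes with some comments.
As in \cite{Nob}, parameters for which a denominator is zero are excluded.

\section{Preliminaries}\label{secpre}

Let $0<|q|<1$ and $M\geq1$. We write
\begin{align*}
&(a)_m=\prod_{i=0}^{m-1}(1-aq^i),\quad (a_1,\ldots,a_r)_m=(a_1)_m\cdots(a_r)_m\quad(0\leq m\leq\infty),\qquad T_xf(x)=f(qx),\\
&\int_0^\tau f(t)d_qt=(1-q)\sum_{s=0}^\infty f(\tau q^s)\tau q^s,\qquad
\int_{\tau_1}^{\tau_2}=\int_0^{\tau_2}-\int_0^{\tau_1},\qquad
\Delta(t_1,\ldots,t_r)=\prod_{i<j}(t_i-t_j),\\
&{}_{r+1}\varphi_r\left(\begin{array}{c}a_1,\ldots,a_{r+1}\\ b_1,\ldots,b_r\end{array};z\right)
=\sum_{s=0}^\infty\frac{(a_1,\ldots,a_{r+1})_s}{(q,b_1,\ldots,b_r)_s}z^s,
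\end{align*}
and $|l|$ denotes the sum of the entries of a multi-index $l$.

\begin{defn}[\cite{Kaji}, in the notation of \cite{Nob}]
For $|z|<1$, let
\begin{align}
\notag&W^{M,2}(\{x_i\}_{1\leq i\leq M};a;\{b_j\}_{1\leq j\leq M+2};c_1,c_2;z)\\
\notag&=\sum_{l\in\mathbb{Z}_{\geq0}^M}z^{|l|}\frac{\Delta(x_1q^{l_1},\ldots,x_Mq^{l_M})}{\Delta(x_1,\ldots,x_M)}
\frac{(c_1,c_2)_{|l|}}{\prod_{j=1}^{M+2}(aq/b_j)_{|l|}}\\
&\qquad\times\prod_{i=1}^M\frac{1-ax_iq^{|l|+l_i}}{1-ax_i}
\frac{(ax_i)_{|l|}\prod_{j=1}^{M+2}(x_ib_j)_{l_i}}{(aqx_i/c_1,aqx_i/c_2)_{l_i}\prod_{j=1}^M(qx_i/x_j)_{l_i}}.\label{defW}
\end{align}
\end{defn}

The factor multiplying $z^{|l|}$ is bounded in $l$, locally uniformly in the parameters.
So the series converges absolutely and is continuous in the parameters.

We use the $q$-binomial theorem and a case of the $q$-Gauss sum \cite[(1.3.2), (1.5.1)]{GR}: for $|z|<1$,
\begin{align}\label{classical}
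\sum_{m=0}^\infty\frac{(\alpha)_m}{(q)_m}z^m=\frac{(\alpha z)_\infty}{(z)_\infty},\qquad
\sum_{m=0}^\infty\frac{(q/z)_m}{(q)_m}\frac{z^m}{1-cq^m}=\frac{(q,cz)_\infty}{(z,c)_\infty}.
\end{align}
We also use the identity
\begin{align}\label{lagrange}
\sum_{i=1}^r\frac{\prod_{j=1}^r(1-u_iv_j)}{\prod_{j\neq i}(1-u_i/u_j)}=1-\prod_{j=1}^ru_jv_j,
\end{align}
which is the partial fraction expansion of $\prod_j(1-v_jt)/(1-t/u_j)$ evaluated at $t=0$.

Given $x_1,\ldots,x_{n+1}$ and $b_1,\ldots,b_{n+1}$, define $\zeta=q^{-1}\prod_{j=1}^{n+1}x_jb_j$ and
\begin{align}
\notag&w_i(m)=\prod_{j=1}^{n+1}\frac{(x_ib_j)_m}{(qx_i/x_j)_m},\qquad
h_s=\prod_{j=1}^{n+1}\frac{(q/(x_{n+1}b_j))_s}{(qx_j/x_{n+1})_s},\\
&A_l=\frac{\Delta(x_1q^{l_1},\ldots,x_nq^{l_n})}{\Delta(x_1,\ldots,x_n)}\prod_{i=1}^nw_i(l_i)\qquad(l\in\mathbb{Z}_{\geq0}^n).\label{notation}
\end{align}

\begin{prop}[$q$-Euler transformation \cite{Kaji}]\label{propeuler}
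As formal power series in $z$,
\begin{align}\label{euler}
\sum_{l\in\mathbb{Z}_{\geq0}^n}A_lz^{|l|}=\frac{(\zeta z)_\infty}{(z)_\infty}\sum_{s=0}^\infty h_s(\zeta z)^s.
\end{align}
\end{prop}

\begin{proof}
Let $\epsilon_i$ be the $i$-th unit vector, and let
\begin{align*}
\gamma_i=(1-q)A_{\epsilon_i}=\frac{\prod_{j=1}^{n+1}(1-x_ib_j)}{(1-qx_i/x_{n+1})\prod_{j\leq n,\,j\neq i}(1-x_i/x_j)}\qquad(1\leq i\leq n).
\end{align*}
The equation
\begin{align}\label{rec}
f(z)-f(qz)=z\sum_{i=1}^n\gamma_iT_{x_i}f(z)
\end{align}
determines each coefficient of $f$, as a rational function of the parameters, from the preceding one.
Both sides of \eqref{euler} have constant term $1$, so it suffices to show that both satisfy \eqref{rec}.

For the left-hand side, write $w_i(m)=\Phi(x_iq^m)/\Phi(x_i)$ with $\Phi(t)=\prod_{j=1}^{n+1}(qt/x_j)_\infty/(tb_j)_\infty$.
For fixed $t$ we have $T_{x_i}\Phi(t)=(1-t/x_i)\Phi(t)$. Hence
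\begin{align*}
\gamma_iT_{x_i}A_{l-\epsilon_i}=A_l\,\frac{\prod_{j=1}^n(1-x_jq^{l_j}/x_i)}{\prod_{j\leq n,\,j\neq i}(1-x_j/x_i)},
\end{align*}
where both sides are read as $0$ if $l_i=0$.
By \eqref{lagrange} with $u_j=1/x_j$ and $v_j=x_jq^{l_j}$, the sum over $i$ is $(1-q^{|l|})A_l$.
This gives \eqref{rec}.

For the right-hand side, $T_{x_i}$ multiplies $\zeta$ by $q$ and $h_s$ by $(1-qx_i/x_{n+1})/(1-q^{s+1}x_i/x_{n+1})$.
Divide \eqref{rec} by $z(q\zeta z)_\infty/(z)_\infty$ and compare the coefficients of $(\zeta z)^s$. The equation becomes
\begin{align*}
\zeta(1-q^{s+1})h_{s+1}+(q^s-\zeta)h_s=q^sh_s\sum_{i=1}^n\gamma_i\frac{1-qx_i/x_{n+1}}{1-q^{s+1}x_i/x_{n+1}}.
\end{align*}
This is $q^sh_s$ times \eqref{lagrange} for $u=(x_1,\ldots,x_n,q^{-s-1}x_{n+1})$ and $v=(b_1,\ldots,b_{n+1})$.
Indeed, $\prod_ju_jv_j=\zeta q^{-s}$, and the last summand of \eqref{lagrange} is $-\zeta q^{-s}(1-q^{s+1})h_{s+1}/h_s$.
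\end{proof}

\begin{rem}
Formula \eqref{euler} is the case of \cite[Theorem 1.1]{Kaji} in which one of the two series is a single sum.
For other approaches see \cite{KN,OS,Ros1}.
The idea of proving such an identity by a difference equation together with \eqref{lagrange} is Milne's.
It was used in \cite{Milne1985} for the multiple $q$-binomial theorem; see also \cite{Ros2}.
\end{rem}

\section{The integral representation and the $q$-difference system}\label{secmain}

In this section
\begin{align*}
\psi(t)=\prod_{k=1}^{M+3}\frac{(a_kt)_\infty}{(b_kt)_\infty}.
\end{align*}

\subsection{The integral representation}

\begin{thm}[{\cite[Theorem 3.1]{Nob}}]\label{thmint}
Let $d=a^2q^2/(c_1c_2b_1\cdots b_{M+2}x_1\cdots x_M)$ satisfy $|d|<1$. Then
\begin{align}
\notag&W^{M,2}(\{x_i\};a;\{b_j\};c_1,c_2;d)
=\frac{(c_1d,c_2)_\infty}{(d,c_2/c_1)_\infty}\prod_{i=1}^M\frac{(aqx_i)_\infty}{(aqx_i/c_1)_\infty}\prod_{j=1}^{M+2}\frac{(aq/(c_1b_j))_\infty}{(aq/b_j)_\infty}\\
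&\qquad\times{}_{M+3}\varphi_{M+2}\left(\begin{array}{c}c_1,\{aq/(c_2b_j)\}_{1\leq j\leq M+2}\\ qc_1/c_2,c_1d,\{aqx_i/c_2\}_{1\leq i\leq M}\end{array};q\right)
+(c_1\leftrightarrow c_2).\label{series}
\end{align}
Equivalently, let $a_1\cdots a_{M+3}=q^2b_1\cdots b_{M+3}$, and abbreviate $u=a_{M+2}$, $v=a_{M+3}$, $a=qb_{M+3}/(uv)$, $d=a_{M+1}/b_{M+3}$.
If $|d|<1$, then
\begin{align}\label{integral}
\int_{q/u}^{q/v}\psi(t)d_qt=C\,W^{M,2}\left(\{a_i\}_{1\leq i\leq M};a;\left\{\frac{1}{b_j}\right\}_{1\leq j\leq M+2};\frac{qb_{M+3}}{u},\frac{qb_{M+3}}{v};d\right),
\end{align}
where
\begin{align*}
C=\frac{q(1-q)}{v-u}(q,d,u/v,v/u)_\infty
\frac{\prod_{j=1}^{M+2}(qab_j)_\infty}{\prod_{j=1}^{M+3}(qb_j/u,qb_j/v)_\infty}
\prod_{i=1}^M\frac{(qa_i/u,qa_i/v)_\infty}{(qaa_i)_\infty}.
\end{align*}
\end{thm}

\begin{rem}
The proof reads the very well-poised factor in \eqref{defW} as part of a Vandermonde determinant in one more variable.
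This is a standard point of view; see \cite{KN,Ros1}.
Residue calculus was applied to series of this kind by Gustafson \cite{Gus}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmint}]
Both formulas are continuous in the parameters, so we may take the parameters generic.
Set $x_{M+1}=c_1/a$ and $x_{M+2}=c_2/a$; in particular, no $ax_j$ and no $x_i/x_j$ $(i\neq j)$ lies in $q^{\mathbb{Z}}$.
We use the notation \eqref{notation} with $n=M+1$, so that $\zeta=q/d$. Let
\begin{align*}
g(t)=\prod_{j=1}^{M+2}\frac{(qt/b_j)_\infty}{(x_jt)_\infty},\qquad
g_l(t)=g(t)\prod_{i=1}^M(1-x_iq^{l_i}t),
\end{align*}
and let $W$ be the left-hand side of \eqref{series}. The definition \eqref{defW} says that
\begin{align}\label{start}
g_0(a)\,W=\sum_{l\in\mathbb{Z}_{\geq0}^M}d^{|l|}\,g_l(aq^{|l|})\,
\frac{\Delta(x_1q^{l_1},\ldots,x_Mq^{l_M})}{\Delta(x_1,\ldots,x_M)}\prod_{i=1}^Mw_i(l_i).
\end{align}

\emph{Step 1: partial fractions.}
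The function $g$ has at most simple poles, at $t=q^{-m}/x_k$ $(m\geq0)$, and
\begin{align}\label{shift}
\frac{g(t/q)}{g(t)}=q^Md\prod_{j=1}^{M+2}\frac{1-b_j/t}{1-q/(x_jt)}.
\end{align}
Choose $r>0$ such that the circles $|t|=r|q|^{-N}$ avoid the poles.
By \eqref{shift}, the maximum of $|t^Mg(t)|$ changes by a factor $|d|+o(1)$ from one circle to the next, so it tends to $0$.
By Cauchy's theorem, $g_l$ is therefore the sum of its principal parts.

Let $R_k=\lim_{t\to1/x_k}(1-x_kt)g(t)$.
Applying \eqref{shift} $m$ times shows that $(1-x_kq^mt)g(t)$ tends to $R_k(q^Md)^mw_k(m)$ as $t\to q^{-m}/x_k$. Thus
\begin{align}\label{pf}
g_l(t)=\sum_{k=1}^{M+2}\frac{R_k}{(-x_k)^M}\sum_{m=0}^\infty\frac{d^mw_k(m)}{1-x_kq^mt}\prod_{i=1}^M(x_iq^{l_i}-x_kq^m).
\end{align}

\emph{Step 2: cancellation.}
Insert \eqref{pf} into \eqref{start}. The last product in \eqref{pf} enlarges the Vandermonde determinant, and we get $g_0(a)W=S_1+\cdots+S_{M+2}$ with
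\begin{align*}
S_k=\frac{R_k}{(-x_k)^M}\sum_{l\in\mathbb{Z}_{\geq0}^M}\sum_{m=0}^\infty\frac{d^{|l|+m}}{1-ax_kq^{|l|+m}}
\frac{\Delta(x_1q^{l_1},\ldots,x_Mq^{l_M},x_kq^m)}{\Delta(x_1,\ldots,x_M)}\,w_k(m)\prod_{i=1}^Mw_i(l_i).
\end{align*}
The terms are $O(|d|^{|l|+m})$, so these sums converge absolutely.
For $k\leq M$ the summand changes sign when $l_k$ and $m$ are exchanged, and hence $S_k=0$.
The remaining sums $S_{M+1}$ and $S_{M+2}$ are exchanged by $c_1\leftrightarrow c_2$.

\emph{Step 3: evaluation.}
Writing $l_{M+1}=m$, we have
\begin{align*}
S_{M+1}=R_{M+1}\prod_{i=1}^M(1-ax_i/c_1)\sum_{l\in\mathbb{Z}_{\geq0}^{M+1}}\frac{A_ld^{|l|}}{1-c_1q^{|l|}}.
\end{align*}
By Proposition \ref{propeuler} and the two sums \eqref{classical},
\begin{align*}
\sum_{l}\frac{A_ld^{|l|}}{1-c_1q^{|l|}}
=\sum_{s,m\geq0}h_sq^s\frac{(q/d)_m}{(q)_m}\frac{d^m}{1-c_1q^{s+m}}
=\frac{(q,c_1d)_\infty}{(d,c_1)_\infty}\sum_{s=0}^\infty\frac{(c_1)_s}{(c_1d)_s}h_sq^s.
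\end{align*}
The double sum converges absolutely, and the last series is the ${}_{M+3}\varphi_{M+2}$ displayed in \eqref{series}. Since
\begin{align*}
R_{M+1}=\frac{\prod_{j=1}^{M+2}(aq/(c_1b_j))_\infty}{(q,c_2/c_1)_\infty\prod_{i=1}^M(ax_i/c_1)_\infty},\qquad
g_0(a)=\frac{\prod_{j=1}^{M+2}(aq/b_j)_\infty}{(c_1,c_2)_\infty\prod_{i=1}^M(aqx_i)_\infty},
\end{align*}
the quotient $S_{M+1}/g_0(a)$ is the first term on the right of \eqref{series}. This proves \eqref{series}.

\emph{Step 4: change of notation.}
In \eqref{series}, replace $b_j$ by $1/b_j$ and take $x_i=a_i$, $a=qb_{M+3}/(uv)$, $c_1=qb_{M+3}/u$, $c_2=qb_{M+3}/v$.
Then $a/c_1=1/v$, $a/c_2=1/u$ and $d=a_{M+1}/b_{M+3}$. The displayed ${}_{M+3}\varphi_{M+2}$ becomes
\begin{align*}
\sum_{s=0}^\infty q^s\prod_{k=1}^{M+3}\frac{(qb_k/u)_s}{(qa_k/u)_s}=\frac{u}{q(1-q)\psi(q/u)}\int_0^{q/u}\psi(t)d_qt.
\end{align*}
As $u/(qv/u)_\infty=(u-v)/(v/u)_\infty$, the first term on the right of \eqref{series} is $-C^{-1}\int_0^{q/u}\psi\,d_qt$.
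The constant $C$ changes sign under $u\leftrightarrow v$, so the second term is $C^{-1}\int_0^{q/v}\psi\,d_qt$.
This gives \eqref{integral}.
\end{proof}

\subsection{The $q$-difference system}

We now work on the hypersurface $a_1\cdots a_{M+3}=q^2b_1\cdots b_{M+3}$.
Let $\Gamma$ be the group of monomials in $T_{a_k}^{\pm1},T_{b_k}^{\pm1}$ that preserve it.
The \emph{rank} of a system is the dimension, over the rational functions on the hypersurface, of the span of the $\sigma y$ $(\sigma\in\Gamma)$.
Here two expressions are identified if they agree for every solution $y$.

Let $T=T_{a_1}T_{b_1}$, $\rho=a_1/b_1$, $\hat a=(a_2,\ldots,a_{M+3})$ and $\hat b=(b_2,\ldots,b_{M+3})$, and let $e_k$ be the $k$-th elementary symmetric polynomial. Define
\begin{align*}
L_{r,s}&=\prod_{i=0}^{r-1}(1-\rho q^iT)\prod_{i=0}^{s-1}(1-q^{-i}T),\\
\hat E_M&=b_1^{M+2}T^{-1}L_{M+1,0}+(-1)^Me_{M+2}(\hat a)T^{-1}L_{0,M+1}\\
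&\quad+\sum_{k=1}^{M+1}(-1)^kb_1^{M+2-k}[e_k(\hat a)T^{-1}-qe_k(\hat b)]L_{M+1-k,k-1}.
\end{align*}

\begin{thm}[{\cite[Theorem 3.19]{Nob}}]\label{thmsys}
The integrals $\varphi_{i,j}=\int_{q/a_i}^{q/a_j}\psi(t)d_qt$ solve the following system, where $2\leq k\neq l\leq M+3$:
\begin{align}
&\hat E_My=0,\label{sysE}\\
&[(a_1-qa_k)T_{a_k}T_{a_l}^{-1}-(a_l-qa_k)T_{a_k}T_{a_1}^{-1}+(a_l-a_1)]y=0,\label{sys1}\\
&[(b_1-a_1)T_{a_1}T_{a_k}^{-1}-(a_k/q-a_1)T+(a_k/q-b_1)]y=0,\label{sys2}\\
&[(b_1-b_l/q)T_{b_k}T_{b_l}^{-1}-(b_k-b_l/q)T_{b_1}T_{b_l}^{-1}+(b_k-b_1)]y=0,\\
&[(a_1-b_1)T_{b_k}T_{b_1}^{-1}-(qb_k-b_1)T^{-1}+(qb_k-a_1)]y=0,\label{sys4}\\
&[(b_1-a_k)T_{a_k}T_{b_l}-(b_l-a_k)T_{a_k}T_{b_1}+(b_l-b_1)]y=0,\\
&[(b_l-a_1)T_{a_k}^{-1}T_{b_l}^{-1}-(b_l-a_k)T_{a_1}^{-1}T_{b_l}^{-1}+(a_1-a_k)]y=0,\label{sys6}\\
&[qT_{a_1}T_{b_1}\cdots T_{a_{M+3}}T_{b_{M+3}}-1]y=0.\label{syshom}
\end{align}
The system has rank $M+1$.
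\end{thm}

\begin{proof}
We may take the parameters generic. Since $\psi(q^{-s}/a_j)=0$ for $s\geq0$,
\begin{align*}
\int_0^{q/a_j}\psi(t)d_qt=(1-q)\sum_{t\in q^{\mathbb{Z}}/a_j}t\psi(t).
\end{align*}
The range of summation is invariant under all shifts, so the operators may be applied to $\psi$ termwise.
The shift in \eqref{syshom} sends $\psi(t)$ to $\psi(qt)$, which gives \eqref{syshom}.
As observed in \cite{Nob}, the relations \eqref{sys1}--\eqref{sys6} hold for $\psi$ itself.
After division by $\psi$ and a constant, each of them reads
\begin{align*}
(\beta-\gamma)\frac{1-\alpha t}{1-\gamma t}-(\alpha-\gamma)\frac{1-\beta t}{1-\gamma t}+(\alpha-\beta)=0,
\end{align*}
where $(\alpha,\beta,\gamma)$ is, in order, $(a_l/q,a_1/q,a_k)$, $(a_k/q,b_1,a_1)$, $(b_k,b_1,b_l/q)$, $(b_k,a_1/q,b_1/q)$, $(b_l,b_1,a_k)$ and $(a_k/q,a_1/q,b_l/q)$.

For \eqref{sysE}, let $\psi_r=(\rho)_r\psi/(a_1t)_r$.
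From $T\psi_r=\psi_r(1-b_1t)/(1-a_1q^rt)$ we get
\begin{align}\label{ladder}
(1-\rho q^rT)\psi_r=\psi_{r+1},\qquad(1-T)\psi_r=b_1t\,\psi_{r+1},
\end{align}
and therefore $L_{r,s}\psi=(b_1t)^s\psi_{r+s}$. It follows that
\begin{align*}
\hat E_M\psi=\frac{qb_1^{M+1}}{t}\sum_{k=0}^{M+2}(-t)^k[q^{-k}e_k(\hat a)T^{-1}-e_k(\hat b)]\psi_M.
\end{align*}
Here the terms $k=0$ and $k=M+2$ come from the first two terms of $\hat E_M$, by \eqref{ladder} with $r=M$ and $q^2e_{M+2}(\hat b)=\rho\,e_{M+2}(\hat a)$.
The sum over $k$ equals $U(t)-U(qt)$, where
\begin{align*}
U(t)=\prod_{k=2}^{M+3}(1-a_kt/q)\cdot T^{-1}\psi_M
=(\rho)_M\frac{(a_1q^{M-1}t)_\infty}{(b_1t/q)_\infty}\prod_{k=2}^{M+3}\frac{(a_kt/q)_\infty}{(b_kt)_\infty}.
\end{align*}
On $q^{\mathbb{Z}}/a_j$ the function $U$ vanishes for large $|t|$, and $U(0)=(\rho)_M$. Telescoping gives
\begin{align*}
\hat E_M\int_0^{q/a_j}\psi(t)d_qt=-q(1-q)b_1^{M+1}(\rho)_M.
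\end{align*}
The right-hand side does not depend on $j$, so $\hat E_M\varphi_{i,j}=0$.

It remains to find the rank. Write $\hat E_M=\sum_{s=-1}^Mf_sT^s$.
For fixed $\rho,\hat a,\hat b$, both $f_{-1}$ and $f_M$ have degree $M+2$ in $b_1$, so they are nonzero.
Hence the span $V$ of all $T^sy$ is spanned by $y,Ty,\ldots,T^My$.
If $\sigma\in\Gamma$ and $\sigma y\in V$, then $\sigma V\subset V$, and $\sigma V=V$ by dimension. Such $\sigma$ therefore form a group.
It contains $T$ and, by \eqref{sys2} and \eqref{sys4}, all $T_{a_1}T_{a_k}^{-1}$ and $T_{b_k}T_{b_1}^{-1}$.
These generate $\Gamma$, so the rank is $\dim V$.

A linear relation among $y,\ldots,T^My$ would make $\det(T^s\varphi_{j,M+3})_{0\leq s\leq M,\,2\leq j\leq M+2}$ vanish identically.
Following \cite[Theorem 3.22]{Nob}, specialize $a_k=b_k$ $(k\geq2)$ and $a_1=q^2b_1$.
Then $\psi=1/(b_1t)_2$ and $\int_0^{q/a_j}\psi\,d_qt=q/(a_j-qb_1)$.
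As $a_{M+3}\to\infty$, the determinant tends to the nonzero Cauchy determinant $\det\bigl(q/(q^{s+1}b_1-a_j)\bigr)$.
Thus $\dim V=M+1$.
\end{proof}

\section{Summary and discussions}\label{secsum}

We have reproved the two main theorems of \cite{Nob} under their original hypotheses.
The only results on $q$-series taken from the literature are the two classical sums \eqref{classical}.

The proof of Theorem \ref{thmint} also accounts for the form of the statement.
\begin{itemize}
\item[(1)] The argument of $W^{M,2}$ has to match the factor $d$ in \eqref{shift}. Only then does the summand of $S_k$ become alternating in $l_k$ and $m$.
\item[(2)] The condition $|d|<1$ for the convergence of the series is also the condition that makes $g_l$ decay on the circles of Step 1.
\item[(3)] There are two terms in \eqref{series} because $g$ has $M+2$ sequences of poles and the $M$ summation indices cancel $M$ of them.
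\end{itemize}

\end{document}
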